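# Weakly coupled bound states on ℤ and ℤ² by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kholmatov, Lakaev and Almuratov proved three theorems on Schrödinger operators on $\mathbb Z$ and $\mathbb Z^2$ with a general dispersion relation: a Bargmann bound, a criterion for a weakly coupled bound state, and the asymptotics of its energy. We derive all three from one elementary identity for the quadratic form. The same identity covers potentials of mean zero, the hardest case of the original proof. We also weaken the hypotheses and improve the error terms.

## 1. Introduction

Let $d\in\{1,2\}$. Unmarked integrals are over $\mathbb T^d=(-\pi,\pi]^d$ with normalized measure, and $\hat f(p)=\sum_x f(x)e^{ix\cdot p}$. Inner products are linear in the second argument. The letters $c,C$ denote positive constants that may change from line to line.

### 1.1. The known theorems

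The paper [1] studies $H_\mu=H_0+\mu W$ on $\ell^2(\mathbb Z^d)$, where $H_0$ is the Fourier multiplier by a continuous real function $\mathfrak e$. This function has a unique minimum point $p_0$ and a unique maximum point $p^0$. It is $C^2$ near both, and both are non-degenerate. The real potential $W$ satisfies $0<\sum|x|^{2-d+\gamma}|W(x)|<\infty$ for some $\gamma\in(0,1)$.

The two edges of the spectrum are instances of one problem. Put
$$(\omega,V)=\big(\mathfrak e_{\max}-\mathfrak e(p^0+\cdot),\ W\big)\qquad\text{or}\qquad(\omega,V)=\big(\mathfrak e(p_0+\cdot)-\mathfrak e_{\min},\ -W\big),$$
and let $T$ be the Fourier multiplier by $\omega$. Conjugation by a plane wave turns $\mathfrak e_{\max}-H_\mu$, respectively $H_\mu-\mathfrak e_{\min}$, into $T-\mu V$. In both cases
$$c|p|^2\le\omega(p)\le C|p|^2\qquad(p\in\mathbb T^d).\tag{1}$$

Let $N(\mu)$ be the number of negative eigenvalues of $T-\mu V$, counted with multiplicity. When $N(\mu)=1$, call the eigenvalue $-t(\mu)$. Write
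$$v=\hat V,\qquad s=\sum_xV(x),\qquad\text{and, when }s=0,\quad\kappa=\int\frac{|v|^2}{\omega}.$$
Theorems 1.1–1.3 of [1] are the following statements, applied at each of the two edges.

**(A)** $N(\mu)\le1+C(\mathfrak e,\gamma)\,\mu\sum|x|^{2-d+\gamma}|V(x)|$ for all $\mu>0$.

**(B)** If $s\ge0$, then $N(\mu)\ge1$ for all $\mu>0$, and $N(\mu)=1$ for small $\mu$. If $s<0$, then $N(\mu)=0$ for small $\mu$.

**(C)** Suppose that $\mathfrak e$ is $C^{3,\alpha}$ near its extrema, with $0<\alpha\le\gamma/8$. Then $\kappa<\infty$ when $s=0$, and for small $\mu$
$$
t(\mu)=\begin{cases}
\mu^2\,[c_1s+\mu^\alpha\Phi(\mu)]^2,& d=1,\ s>0,\\[1mm]
\mu^4\,[c_2\kappa+\mu^\gamma\log^2\!\mu\ \Phi(\mu)]^2,& d=1,\ s=0,\\[1mm]
\exp\Big(-\dfrac1{c_3s\mu}\Big)\,[c_4+\Phi(\mu)],& d=2,\ s>0,\\[3mm]
\exp\Big(-\dfrac{c_5}{\mu^2\big(\sqrt{4\kappa+c_6^2\mu^2}+c_6\mu\big)^2}\Big)\,[c_7+\Phi(\mu)],& d=2,\ s=0.
\end{cases}
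$$
In each case $\Phi$ is continuous on some interval $[0,\mu_1]$. The constants $c_j$ are discussed in Section 5.

### 1.2. The result

Put $w(x)=|x|$ if $d=1$, and $w(x)=\log(1+|x|)$ if $d=2$.

**Theorem.** *Let $\omega$ be measurable and satisfy (1). Let $V\not\equiv0$ be real, with $\sum w|V|<\infty$.*

**(i)** *For all $\mu>0$ we have $N(\mu)\le1+C_0\,\mu\sum wV_+$, where $V_+=\max(V,0)$ and $C_0$ depends only on $\omega$.*

**(ii)** *Statement (B) holds. If $s=0$, then $0<\kappa<\infty$.*

*For the remaining parts, assume that $s\ge0$ and that $\omega(p)=\frac12p\cdot Ap+O(|p|^3)$ with $A$ positive definite.*

**(iii)** *Let $d=1$ and $J=(2A)^{-1/2}$. As $\mu\downarrow0$,*
$$\sqrt{t(\mu)}=\big(1+O(\mu|\log\mu|)\big)\times\begin{cases}Js\mu,&s>0,\\ J\kappa\mu^2,&s=0.\end{cases}$$

**(iv)** *Let $d=2$ and $J=(2\pi\sqrt{\det A})^{-1}$. Suppose $\sum|x|^\gamma|V(x)|<\infty$ for some $\gamma\in(0,1)$. There is $D=D(\omega,V)>0$ such that, as $\mu\downarrow0$,*
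$$t(\mu)=\big(D+O(\mu)\big)\times\begin{cases}\exp\Big(-\dfrac1{Js\mu}\Big),&s>0,\\[3mm] \exp\Big(-\dfrac1{J\kappa\mu^2}+\dfrac{\tau}{J\kappa^2\mu}\Big),&s=0.\end{cases}$$
*Here $\tau=\sum_xV(x)|U(x)|^2$, with $U(x)=\int e^{-ix\cdot p}\,v/\omega$.*

### 1.3. Earlier work, and what is new

The continuum results are due to Simon [2] and Klaus [3], who split a rank-one singular part off the Birman–Schwinger operator. The recent extension [4] uses the same method. Frank, Morozov and Vugalter [5] developed a variational approach to weak coupling in the continuum.

On the lattice, Bach, de Siqueira Pedra and Lakaev [6] bounded $N(\mu)$ for general dispersions under stronger decay assumptions. Molchanov and Vainberg [7] proved bounds of type (i) for Markov generators, including the lattice Laplacian. The existence statement in (B) also follows from Hoang, Hundertmark, Richter and Vugalter [8].

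The only proof of (A)–(C) in full generality that I know is the one in [1]. It follows the eigenvalues of a non-self-adjoint Birman–Schwinger operator. It uses analytic perturbation theory, expansions of Riesz projections, inequalities between eigenvalues and singular values, and the Morse lemma. When $s=0$, the singular part of that operator is nilpotent, and a separate construction with an implicit function theorem is needed.

The proof below uses none of these tools. We write $f=f(0)+(f-f(0))$ in the potential energy and complete a square. The resulting identity (4) gives existence and non-existence when read at energy zero. At the eigenvalue, it gives an exact scalar equation valid in both dimensions and for every $s\ge0$. Beyond basic Hilbert space facts, we need only Weyl's theorem on the essential spectrum and the variational characterization of the bottom of the spectrum.

The argument also improves (A)–(C) in three ways:

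- The weight $|x|^{2-d+\gamma}$ is reduced to $w$ everywhere except in (iv).
- A cubic Taylor remainder replaces $C^{3,\alpha}$ regularity.
- The relative errors become $O(\mu|\log\mu|)$ for $d=1$ and $O(\mu)$ for $d=2$.

Several ingredients are classical. Isolating one singular direction goes back to [2, 3], and completing the square is a form of the Schur complement. Imposing $f(0)=0$ and taking a trace is the usual route to Bargmann bounds, as in [7]. The functions $u_\varepsilon$ in Section 3 are standard low-energy test functions; compare [8].

## 2. The identity

Since $V\in\ell^1$, multiplication by $V$ is compact. By Weyl's theorem, the negative spectrum of $T-\mu V$ is discrete.

For $t\ge0$, define
$$g(p)=(\omega(p)+t)^{-1/2},\qquad \phi_x(p)=(e^{ix\cdot p}-1)\,g(p),\qquad a(t)=\|g\|^2=\int\frac1{\omega+t}.$$
We usually suppress the dependence on $t$. A subscript $0$ on a $t$-dependent quantity denotes its value at $t=0$.

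By (1), $a(t)\to\infty$ as $t\downarrow0$. In contrast, each $\phi_x$ stays bounded in $L^2$:
$$\|\phi_x\|^2\le C\int\min\big(|x|^2,|p|^{-2}\big)\le C_0\,w(x)\qquad(t\ge0).\tag{2}$$
For the last inequality, split the integral at $|p|=1/|x|$ when $x\neq 0$. Hence the series
$$b=\sum_xV(x)\phi_x=(v-s)g,\qquad K=\sum_xV(x)\langle\phi_x,\cdot\rangle\phi_x$$
converge absolutely. They define a vector and a self-adjoint operator with $\|b\|,\|K\|\le M$, where $M$ is independent of $t\ge0$.

Given $f\in\ell^2$, put $z=f(0)$ and $h=(\omega+t)^{1/2}\hat f$. Fourier inversion gives $f(x)=z+\langle\phi_x,h\rangle$. The form $Q_t[f]=\langle f,(T+t-\mu V)f\rangle$ is therefore
$$
\begin{aligned}
Q_t[f]&=\|h\|^2-\mu\sum_xV(x)\,|z+\langle\phi_x,h\rangle|^2\\
&=\langle h,(1-\mu K)h\rangle-2\mu\operatorname{Re}\big(\bar z\langle b,h\rangle\big)-\mu s|z|^2.
\end{aligned}\tag{3}
$$
For $\mu\le1/(2M)$, let $R=(1-\mu K)^{-1}$. Then $\frac23\le R\le2$ and $\|R-1\|\le2M\mu$. Completing the square gives
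$$\boxed{\,Q_t[f]=\big\|R^{-1/2}(h-\mu zRb)\big\|^2-F\,|z|^2,\qquad F=\mu s+\mu^2\langle b,Rb\rangle.\,}\tag{4}$$

## 3. Counting and existence

In this section $t=0$.

**Proof of (i).** Take $n$ orthonormal eigenfunctions with negative eigenvalues. The form $Q_0$ is negative definite on their span, and the map $f\mapsto h$ is injective. So the span contains functions $f_1,\dots,f_{n-1}$ that vanish at the origin and whose images $h_j$ are orthonormal. The first line of (3) gives
$$1<\mu\sum_xV_+(x)\,|\langle\phi_x,h_j\rangle|^2.$$
Sum over $j$. Bessel's inequality and (2) yield $n-1\le C_0\,\mu\sum wV_+$. ∎

**Proof of (ii).** If $s<0$, then $F_0\le\mu s+2M^2\mu^2<0$ for small $\mu$. By (4), $Q_0\ge0$, so $N(\mu)=0$.

Now let $s\ge0$. If $s=0$, then $\kappa=\|b_0\|^2$, which is finite and is positive because $v\not\equiv0$. Whether or not $s=0$, it follows that
$$F_0\ge c\mu^2\qquad\text{for }0<\mu\le1/(2M).\tag{5}$$
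Fix such a $\mu$. Multiplication by $\sqrt\omega$ has dense range, so there are $f_n\in\ell^2$ with $\sqrt\omega\,\hat f_n\to\mu R_0b_0$.

We may also arrange that $f_n(0)=1$. Indeed, the function $u_\varepsilon$ defined by $\hat u_\varepsilon=a(\varepsilon)^{-1}(\omega+\varepsilon)^{-1}$ satisfies
$$u_\varepsilon(0)=1,\qquad\|\sqrt\omega\,\hat u_\varepsilon\|^2\le1/a(\varepsilon)\to0\quad(\varepsilon\downarrow0).$$
So it suffices to add $(1-f_n(0))u_{\varepsilon_n}$ to $f_n$, with $\varepsilon_n$ small enough.

Now (4) gives $Q_0[f_n]\to-F_0<0$, so $N(\mu)\ge1$. A function with $Q_0[f]<0$ has $\sum V|f|^2>0$, so its energy stays negative when $\mu$ increases. Thus $N(\mu)\ge1$ for all $\mu>0$. Finally, (i) gives $N(\mu)\le1$ for small $\mu$. ∎

## 4. Asymptotics

### 4.1. The free integral

As $t\downarrow0$,
$$a(t)=\begin{cases}Jt^{-1/2}+O(\log(1/t)),&d=1,\\ J\log(1/t)+a_*+O(\sqrt t),&d=2,\end{cases}\tag{6}$$
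for some constant $a_*$.

To see this, let $q(p)=\frac12p\cdot Ap$. On $\mathbb T^d$, the mean value theorem gives
$$|(\omega+t)^{-2}-(q+t)^{-2}|\le C|p|^3(|p|^2+t)^{-3}.$$
By scaling, the right side has integral $Ct^{(d-3)/2}$ over $\mathbb R^d$. Also $q^{-2}$ is integrable over $\mathbb R^d\setminus(-\pi,\pi]^d$. Hence
$$-a'(t)=\frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{dp}{(q+t)^2}+O\big(t^{(d-3)/2}\big).$$
The main term equals $\frac12Jt^{-3/2}$ for $d=1$ and $J/t$ for $d=2$. Integrating in $t$ proves (6).

### 4.2. The eigenvalue equation

Let $s\ge0$, let $\mu$ be small, and take $t=t(\mu)$. Since $0<t\le\mu\|V\|_\infty$, we have $a=a(t)\to\infty$ as $\mu\downarrow0$.

The form $Q_t$ is non-negative and vanishes at the eigenfunction. By (4), the eigenfunction has $z\ne0$. So the minimum of $Q_t$ subject to $z=1$ is zero.

Since $t>0$, the map $f\mapsto h$ is onto $L^2$, and $z=\langle g,h\rangle$. As $f$ ranges over $\{z=1\}$, the vector $y=R^{-1/2}(h-\mu Rb)$ therefore ranges over the hyperplane
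$$\langle R^{1/2}g,y\rangle=1-\mu\langle g,Rb\rangle.$$
By (4), $F$ is the squared distance from the origin to this hyperplane. That is,
$$\boxed{\,F\,\langle g,Rg\rangle=\big|1-\mu\langle g,Rb\rangle\big|^2.\,}\tag{7}$$

### 4.3. Proof of (iii)

Here $|v(p)-s|\le|p|\sum|x||V(x)|$, and $a$ is comparable to $t^{-1/2}$ by (6). Therefore
$$|\langle g,b\rangle|\le C\int\frac{|p|}{p^2+t}\le C\log a,\qquad
0\le\|b_0\|^2-\|b\|^2=\int\frac{t\,|v-s|^2}{\omega(\omega+t)}\le Cta\le\frac Ca.$$
Insert $R=1+O(\mu)$ into the definition of $F$ and into (7). Since $\|g\|=\sqrt a$, we obtain
$$F=\mu s+\mu^2\big(\|b_0\|^2+O(\mu+1/a)\big),\qquad\sqrt{aF}=1+O\big(\mu\log a+\mu^2\sqrt a\big).\tag{8}$$

The first relation gives $F\ge c\mu^2$. The second then gives $c\mu\sqrt a\le1+o(\mu\sqrt a)$, so $a=O(\mu^{-2})$. Substituting this back into the second relation,
$$1/a=F\,\big(1+O(\mu|\log\mu|)\big).$$
In particular $1/a=O(\mu)$, so $F=\mu s+\mu^2\|b_0\|^2+O(\mu^3)$. Finally, by (6),
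$$\sqrt t=\frac Ja\Big(1+O\Big(\frac{\log a}a\Big)\Big)=J\big(\mu s+\mu^2\|b_0\|^2\big)\big(1+O(\mu|\log\mu|)\big).$$
This proves both cases of (iii). ∎

### 4.4. Proof of (iv)

We show that $t$ may be replaced by $0$ everywhere in (7) except in the term $a(t)$.

Put $\delta=\gamma/8$ and $\beta_x=\int(e^{-ix\cdot p}-1)g^2$, so that $\beta_x=\langle\phi_x,g\rangle$ for $t>0$. We have the pointwise bounds
$$|e^{ix\cdot p}-1|\le2|x|^{\gamma/2}|p|^{\gamma/2},\qquad0\le1-\frac g{g_0}\le1-\frac{g^2}{g_0^2}=\frac t{\omega+t}\le\Big(\frac t\omega\Big)^\delta.$$
Since $|p|^{\gamma/4-2}$ is integrable on $\mathbb T^2$, they imply, for all $t\ge0$,
$$\|\phi_x\|+|\beta_x|\le C|x|^{\gamma/2},\qquad\|\phi_x-\phi_{x,0}\|+|\beta_x-\beta_{x,0}|\le C|x|^{\gamma/2}\,t^\delta.$$

Recall that $\sum|x|^\gamma|V(x)|<\infty$. It follows that $\langle g,Kg\rangle=\sum V(x)|\beta_x|^2$ is bounded. It also follows that the four quantities
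$$b,\qquad K,\qquad m:=\langle g,b\rangle=\sum_xV(x)\overline{\beta_x},\qquad k:=Kg=\sum_xV(x)\beta_x\phi_x$$
are bounded and lie within $O(t^\delta)$ of their values at $t=0$. Here $m_0$ and $k_0$ are defined by the series. The same holds for $R$, because $R-R_0=\mu R(K-K_0)R_0$.

Let $P$ be the right side of (7). The identities $R=1+\mu KR=1+\mu K+\mu^2KRK$ give
$$P=\big|1-\mu m-\mu^2\langle k,Rb\rangle\big|^2,\qquad\langle g,Rg\rangle=a+O(\mu).$$
The first formula defines $P_0$ as well. Equation (7) now reads
$$F\cdot\big(a+O(\mu)\big)=P,\qquad\text{where }F=F_0+O(t^\delta),\quad P=P_0+O(t^\delta).$$

Since $F=O(\mu)$ and $P=1+O(\mu)$, we have $a\ge c/\mu$. By (6), $t=O(e^{-c/\mu})$, so $t^\delta$ is smaller than every power of $\mu$. Using (5) and (6), we conclude that
$$J\log(1/t)+a_*=P_0/F_0+O(\mu).\tag{9}$$

By the Neumann series for $R_0$, both $F_0$ and $P_0$ are convergent power series in $\mu$:
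$$F_0=s\mu+\|b_0\|^2\mu^2+\langle b_0,K_0b_0\rangle\mu^3+\cdots,\qquad P_0=1-2\mu\operatorname{Re}m_0+\cdots.$$
Dividing, we find
$$\frac{P_0}{F_0}=\text{const}+O(\mu)+\begin{cases}\dfrac1{s\mu},&s>0,\\[3mm]\dfrac1{\kappa\mu^2}-\dfrac{\langle b_0,K_0b_0\rangle+2\kappa\operatorname{Re}m_0}{\kappa^2\mu},&s=0.\end{cases}$$

It remains to identify the last numerator. When $s=0$, we have $|v|\le C|p|^{\gamma/2}$, so $v/\omega$ is integrable. Moreover $m_0=U(0)$, $\langle\phi_{x,0},b_0\rangle=U(x)-U(0)$ and $\sum VU=\kappa$. Hence
$$\langle b_0,K_0b_0\rangle=\sum_xV(x)|U(x)-U(0)|^2=\tau-2\kappa\operatorname{Re}m_0,$$
and the numerator equals $\tau$. Exponentiating (9) proves (iv). ∎

## 5. Deduction of (A)–(C)

Since $w(x)\le C_\gamma|x|^{2-d+\gamma}$ on $\mathbb Z^d$, parts (i) and (ii) give (A) and (B).

Under the hypotheses of (C), Taylor's theorem shows that (iii) and (iv) apply. The function $t(\mu)=-\inf\sigma(T-\mu V)$ is Lipschitz in $\mu$. Solving the formulas in (C) for $\Phi$, with the positive square root when $d=1$, therefore defines a continuous function for small $\mu>0$. We need only check that it has a limit at $0$.

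For $d=1$, take $c_1=c_2=J$. Part (iii) gives $\Phi(\mu)\to0$, because $\alpha,\gamma<1$.

For $d=2$ and $s>0$, take $c_3=J$ and $c_4=D$. Part (iv) gives $\Phi(\mu)=O(\mu)$.

For $d=2$ and $s=0$, use the expansion
$$\frac{c_5}{\mu^2\big(\sqrt{4\kappa+c_6^2\mu^2}+c_6\mu\big)^2}=\frac{c_5}{4\kappa\mu^2}-\frac{c_5c_6}{4\kappa^{3/2}\mu}+\frac{c_5c_6^2}{8\kappa^2}+O(\mu).\tag{10}$$
Take $c_5=4/J$, $c_6=\tau/\sqrt\kappa$ and $c_7=D\exp\big(c_5c_6^2/(8\kappa^2)\big)$. Part (iv) again gives $\Phi(\mu)=O(\mu)$. This proves (C).

**The constants in dimension two.** In [1], all the $c_j$ are said to be positive and to depend only on $\mathfrak e$. Our $c_4,c_6,c_7$ depend also on $V$, and $c_6$ may have either sign.

The literal wording of [1] also follows from (iv), because it places no condition on $\Phi(0)$. For $s>0$, take $c_3=J$ and $c_4=1$; then $\Phi(0)=D-1$. For $s=0$, take $c_5=2/J$ and $c_6=c_7=1$. By (iv) and (10), the bracket $c_7+\Phi(\mu)$ then tends to $0$, so $\Phi$ is continuous with $\Phi(0)=-1$.

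The formula is a true asymptotic equivalence only if the bracket has a non-zero limit, as it does for our first choice of constants. In that case (iv) and (10) force $c_5=4/J$ and $c_6=\tau/\sqrt\kappa$, and the dependence on $V$ cannot be removed. For example, let $\omega=2-\cos p_1-\cos p_2$, and let $V$ be the five-point potential with $v=\lambda\omega$, where $\lambda\ne0$ is real. Then $U=\lambda\delta_0$, $\kappa=2\lambda^2$ and $\tau=2\lambda^3$, so $c_6=\sqrt2\,\lambda|\lambda|$.

## References

1. Sh. Kholmatov, S. N. Lakaev, F. Almuratov, *Bound states of discrete Schrödinger operators on one and two dimensional lattices*, arXiv:2007.04035.
2. B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Phys. **97** (1976), 279–288.
3. M. Klaus, *On the bound state of Schrödinger operators in one dimension*, Ann. Phys. **108** (1977), 288–300.
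4. J. Behrndt, P. Siegl, N. Weber, *Revisiting the weak coupling phenomenon for two-dimensional Schrödinger operators*, arXiv:2604.19284.
5. R. L. Frank, S. Morozov, S. Vugalter, *Weakly coupled bound states of Pauli operators*, arXiv:0903.5333.
6. V. Bach, W. de Siqueira Pedra, S. N. Lakaev, *Bounds on the discrete spectrum of lattice Schrödinger operators*, arXiv:1709.02966.
7. S. Molchanov, B. Vainberg, *Bargmann type estimates of the counting function for general Schrödinger operators*, arXiv:1201.3135.
8. V. Hoang, D. Hundertmark, J. Richter, S. Vugalter, *Quantitative bounds versus existence of weakly coupled bound states for Schrödinger type operators*, arXiv:1610.09891.
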